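\documentclass[12pt]{amsart}

\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\kk}{\Bbbk}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title[The Kurosh problem for pointed Hopf algebras]{On the Kurosh problem for pointed Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Kurosh problem for pointed Hopf algebras over an algebraically closed field of characteristic zero with no group-like elements of order $2$, $3$, $5$ or $7$: if such a Hopf algebra is algebraic, then it is locally finite. The group of group-like elements need not be abelian, and no growth condition is imposed. When this group is finite, we show that the Hopf algebra is either finite-dimensional or contains a polynomial subalgebra.
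\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation}
Let $\kk$ be an algebraically closed field of characteristic zero. A $\kk$-algebra is \emph{algebraic} if it contains no polynomial subalgebra $\kk[t]$, and \emph{locally finite} if its finitely generated subalgebras are finite-dimensional. The Kurosh problem for a class of algebras asks whether its algebraic members are locally finite. For a Hopf algebra $H$, we denote by $G(H)$ its group of group-like elements. Recall that $H$ is \emph{pointed} if its coradical is $\kk G(H)$.

Let $\F$ be an algebraically closed field of any characteristic, and let $V=\bigoplus_{g\in G}V_g$ be a Yetter--Drinfeld module over a group algebra $\F G$. Its support is $\supp V=\{g:V_g\neq0\}$, and its braiding is $c(u\otimes v)=g.v\otimes u$ for $u\in V_g$. The tensor algebra $T(V)$ is a braided Hopf algebra in which $V$ is primitive. Let $\Omega_n\colon V^{\otimes n}\to V^{\otimes n}$ be the component of degree $(1,\dots,1)$ of the iterated coproduct. The \emph{Nichols algebra} of $V$ is
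\[
 \B(V)=T(V)\Big/\bigoplus_{n\geq2}\ker\Omega_n .
\]
We refer to \cite{HS20} for these notions and for the bosonization $R\#\F G$.

By a \emph{graded Hopf algebra over $G$} we mean a Hopf algebra $R=\bigoplus_{\gamma\in\N^r}R_\gamma$ in the category of Yetter--Drinfeld modules, for some $r\geq 1$, with $R_0=\F$. We say that $R$ is \emph{nil} if, for every $\gamma\neq0$, all elements of $R_\gamma\#\F G$ are nilpotent. A decomposition $V=V^1\oplus\dots\oplus V^r$ into Yetter--Drinfeld submodules gives an $\N^r$-grading of $\B(V)$. If $\B(V)$ is nil for this grading, we say that $V$, with this decomposition, is \emph{nil}.

A \emph{family} is a basis $x_1,\dots,x_\theta$ of a braided vector space with $c(x_i\otimes x_j)=q_{ij}\,x_j\otimes x_i$. We regard its span as a sum of $\theta$ one-dimensional modules over an abelian group. Thus a family is nil if and only if all $\N^\theta$-homogeneous elements of nonzero degree of its Nichols algebra are nilpotent. Let $\alpha_i=\deg x_i$, and let $\chi$ be the bicharacter of $\Z^\theta$ with $\chi(\alpha_i,\alpha_j)=q_{ij}$. For homogeneous elements $u,v$ we write $\chi(u,v)=\chi(\deg u,\deg v)$ and
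\begin{gather*}
 q_u=\chi(u,u),\qquad s_{uv}=\chi(u,v)\chi(v,u),\\
 m_{uv}=\inf\{m\geq0:(m+1)_{q_u}(1-q_u^m s_{uv})=0\},
\end{gather*}
where $(n)_q=1+q+\dots+q^{n-1}$. For $u=x_i$ and $v=x_j$ we write $q_i$, $s_{ij}$ and $m_{ij}$. Put $a_{ii}=2$ and $a_{ij}=-m_{ij}$ for $i\neq j$. The family is of \emph{finite Cartan type} if $q_i\neq1$ and $s_{ij}=q_i^{a_{ij}}$ for all $i,j$, and $(a_{ij})$ is a Cartan matrix of finite type. The \emph{graph} of a family has an edge between $i\neq j$ whenever $s_{ij}\neq1$.

\subsection{Main results}
The Kurosh problem has a negative answer for general algebras \cite{Gol64}, even under strong growth restrictions \cite{BY11}. For group algebras in characteristic zero the answer is positive, by a theorem of Herstein (see \cite[Chapter~2]{Pas77}). We consider the problem for pointed Hopf algebras.

\begin{theorem}\label{thm:kurosh}
Let $H$ be a pointed Hopf algebra over $\kk$ such that $G(H)$ has no element of order $2$, $3$, $5$ or $7$. If $H$ is algebraic, then $H$ is locally finite.
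\end{theorem}

If the group is finite, there is no need to pass to finitely generated subalgebras.

\begin{theorem}\label{thm:alternative}
Let $H$ be a pointed Hopf algebra over $\kk$ such that $G(H)$ is finite of order prime to $210$. Then either $H$ is finite-dimensional, or $H$ contains a polynomial subalgebra.
\end{theorem}

Both theorems are deduced from the following result on Nichols algebras.

\begin{theorem}\label{thm:nichols}
Let $G$ be a finite group of order prime to $210$, and let $V=V^1\oplus\dots\oplus V^r$ be a finite-dimensional Yetter--Drinfeld module over $\kk G$. If $V$ is nil, then $V$ is spanned by a family of finite Cartan type. In particular, $\B(V)$ is finite-dimensional.
\end{theorem}

The last assertion uses the known fact that a family of finite Cartan type has a finite-dimensional Nichols algebra if all $q_{ij}$ are roots of unity of order prime to $6$ \cite{AS00,Hec06}.

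The restriction on the primes is the one under which Andruskiewitsch and Schneider classified the finite-dimensional pointed Hopf algebras with abelian group \cite{AS10}. With the hypothesis ``nil'' replaced by the stronger hypothesis $\dim\B(V)<\infty$, Theorem~\ref{thm:nichols} follows from the work of Heckenberger \cite{Hec06,Hec09} and of Andruskiewitsch, Heckenberger and Vendramin \cite{AHV24}. Those classifications do not exclude an infinite-dimensional nil algebra, for instance one with infinitely many PBW generators, all of finite height. Point modules, which could provide non-nilpotent elements, often fail to exist over non-abelian groups \cite{GVV26}.

Our first source of non-nilpotent elements is the classical observation that, in characteristic zero, a nonzero primitive element $u$ with $c(u\otimes u)=u\otimes u$ generates a polynomial algebra. Zhang \cite{Zha26} recently applied it to the Fomin--Kirillov algebras. A Nichols algebra has no primitive elements of degree greater than one, so we use elements which are primitive up to terms of negative weight. This device is a form of the subquotients used to study Gelfand--Kirillov dimension in \cite{AAH19,AG22}, and our count of such elements in rank two is close to the computation of root multiplicities in \cite{HZ18}.

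For non-abelian groups we use the reduction to characteristic $p$ introduced in \cite{HMV24,AHV24}. There the elements $u$ above may be nilpotent. We replace them by a second source, the two-dimensional evaluation modules of quantum affine $\mathfrak{sl}_2$ (see \cite{CP91}), which we show to be modules over the Nichols algebra in every odd characteristic.

We do not solve the Kurosh problem for all Hopf algebras over $\kk$, and we do not know whether Theorem~\ref{thm:kurosh} holds without the restriction on the primes. Some restriction is needed in Theorem~\ref{thm:alternative}, as is shown by $\Lambda(V)\#\kk[\Z/2]$ with $\dim V=\infty$. For an arbitrary finitely generated algebraic Hopf algebra over $\kk$, we prove that the coradical is finite-dimensional (Proposition~\ref{prop:coradical}). This settles the cosemisimple case.

\section{Weighted primitive elements}

In this section the base field $\F$ is arbitrary, unless stated otherwise. We describe several ways of obtaining new nil modules from a given one.

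\subsection{Weights and commutators}
Let $R$ be an $\N^r$-graded Hopf algebra over $G$, and let $\varphi\colon\Z^r\to\mathbb Q$ be linear. For homogeneous $u$ we write $\varphi(u)=\varphi(\deg u)$. A homogeneous element $u$ of nonzero degree is \emph{$\varphi$-primitive} if $\varphi(u)=0$ and
\[
 \Delta(u)-u\otimes1-1\otimes u\in\bigoplus_{\varphi(\beta)<0}R\otimes R_\beta .
\]
For $\varphi=0$ this means that $u$ is primitive.

\begin{lemma}\label{lem:transfer}
Suppose that $R$ is nil. Let $D\leq G$, and let $U=U^1\oplus\dots\oplus U^m\subseteq R$, where each $U^i$ is a Yetter--Drinfeld module over $D$ consisting of $\varphi$-primitive elements of a single degree. Then $U$ is nil.
\end{lemma}

\begin{proof}
Let $R'$ be the subalgebra generated by $U$, and let $\pi\colon T(U)\to R'$ be the natural map. The sum of the spaces $R\otimes R_\beta$ with $\varphi(\beta)\leq0$ is a subalgebra of the braided tensor product, and those with $\varphi(\beta)<0$ form an ideal in it. Hence, by discarding the terms of $\Delta$ with $\varphi(\beta)<0$, we obtain an algebra map $\Delta'\colon R'\to R'\otimes R'$ with $\Delta'\pi=(\pi\otimes\pi)\Delta$.

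Let $f\in U^{\otimes n}$ with $\pi(f)=0$. Iterating $\Delta'$ and projecting each factor to the augmentation ideal gives $\pi^{\otimes n}\Omega_n(f)=0$. Since $\pi$ is injective on $U$, we have $\Omega_n(f)=0$, so $f=0$ in $\B(U)$.

Now let $f\in T(U)\#\F D$ be homogeneous of nonzero degree in $\N^m$. Its image in $R\#\F G$ is homogeneous of nonzero degree, so some power $f^k=\sum_{g\in D}f_g\,g$ maps to zero. Then $\pi(f_g)=0$ for all $g$, and $f^k=0$ in $\B(U)\#\F D$.
\end{proof}

For $x\in V_g$ and $u\in\B(V)$, set $(\ad x)u=xu-(g.u)x$.

\begin{lemma}\label{lem:adjoint}
Let $V=X\oplus Y$, where $X$ and $Y$ are sums of some of the $V^i$. Let $l\in\B(V)$ be a homogeneous linear combination of elements $(\ad x_1)\cdots(\ad x_k)y$ with $k\geq0$, $x_i\in X$ and $y\in Y$. If $\varphi(l)=0$ and $\varphi$ is positive on the degrees of the summands of $X$, then $l$ is $\varphi$-primitive.
\end{lemma}

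\begin{proof}
We claim that $\Delta(l)\in l\otimes1+\B(X)\otimes\B(V)$. This holds for $l\in Y$, and it passes from $l$ to $(\ad x)l$ for $x\in X_g$, because
\[
 (x\otimes1+1\otimes x)(l\otimes1)-(g.l\otimes1)(x\otimes1+1\otimes x)=(\ad x)l\otimes1 .
\]
Thus in every term of $\Delta(l)$ other than $l\otimes1$ and $1\otimes l$, the left factor has positive weight. The right factor therefore has negative weight.
\end{proof}

\begin{corollary}\label{cor:twist}
Let $x_1,\dots,x_\theta$ be a nil family over $\kk$, and fix $i$. If $l\neq0$ is a homogeneous linear combination of elements $(\ad x_{j_1})\cdots(\ad x_{j_k})x_i$ with $j_1,\dots,j_k\neq i$, then $q_l\neq1$. In particular, $q_i\neq1$.
\end{corollary}

\begin{proof}
Put $\varphi(x_j)=1$ for $j\neq i$, and choose $\varphi(x_i)$ so that $\varphi(l)=0$. By Lemmas~\ref{lem:transfer} and~\ref{lem:adjoint}, the family consisting of $l$ alone is nil. If $q_l=1$, then $\Omega_n(l^{\otimes n})=n!\,l^{\otimes n}\neq0$ for all $n$, a contradiction.
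\end{proof}

Let $x$ be a member of a family. For $u$ in the tensor algebra or the Nichols algebra, write $x\otimes\partial_xu$ for the component of $\Delta(u)$ whose left factor has degree $\deg x$. Similarly, write $\partial'_xu\otimes x$ for the component whose right factor has this degree. Then
\[
 \partial_x(uv)=(\partial_xu)v+\chi(u,x)\,u\,\partial_xv,\qquad
 \partial'_x(uv)=u\,\partial'_xv+\chi(x,v)(\partial'_xu)v .
\]
If $z\neq x$ is another member of the family and $l$ is homogeneous, it follows that
\begin{equation}\label{eq:commute}
\begin{aligned}
 \partial_x(\ad x)l&=(1-s_{xl})\,l+q_x(\ad x)\partial_xl,\\
 \partial_x(\ad z)l&=\chi(z,x)(\ad z)\partial_xl .
\end{aligned}
\end{equation}
If $\partial_xl=0$, induction on $t$ gives
\begin{equation}\label{eq:string}
 \partial_x(\ad x)^tl=(t)_{q_x}(1-q_x^{t-1}s_{xl})\,(\ad x)^{t-1}l .
\end{equation}
If moreover $l\neq0$, then $(\ad x)^tl\neq0$ for all $t\leq m_{xl}$.

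\subsection{Elements of degree two in one generator}
Consider a family $x,y$ with Nichols algebra $\B$. Put $q=q_x$, $r=q_y$, $s=s_{xy}$ and $l_i=(\ad x)^iy$. For $n\geq0$, let $\rho_n$ be the number of integers $0\leq j\leq n$ such that
\begin{equation}\label{eq:resonance}
 q^{j(j-1)/2}(-s)^jr=-1 .
\end{equation}

\begin{proposition}\label{prop:two}
Let $1\leq n\leq m_{xy}$, and put $\varphi(x)=2$ and $\varphi(y)=-n$. The $\varphi$-primitive elements of $\B_{(n,2)}$ form a space of dimension at least $\lceil n/2\rceil-\rho_n$.
\end{proposition}

\begin{proof}
By \eqref{eq:string}, we have $\partial_xl_i=e_il_{i-1}$ with $e_i\neq0$ for $1\leq i\leq n$. By induction on $i$,
\begin{equation}\label{eq:deltal}
 \Delta(l_i)\in l_i\otimes1+\sum_{k=0}^i\F\,x^{i-k}\otimes l_k .
\end{equation}

For $j\leq n$, let $T_j$ be the space with basis $l_i\otimes l_{j-i}$, $0\leq i\leq j$, and let $N_j$ be the kernel of the multiplication map $T_j\to\B$. We first show that $\dim N_n\leq\rho_n$. The Leibniz rule lifts $\partial_x$ to a map $T_j\to T_{j-1}$ sending $N_j$ into $N_{j-1}$, where $T_{-1}=0$. An element $z=\sum_i\lambda_i\,l_i\otimes l_{j-i}$ lies in the kernel of this map if and only if
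\[
 \lambda_{i+1}e_{i+1}+\lambda_i\,\chi(l_i,x)\,e_{j-i}=0,\qquad 0\leq i<j .
\]
So the kernel is one-dimensional, and its generator $z$ with $\lambda_0=1$ has
\[
 \lambda_j=(-1)^jq^{j(j-1)/2}\chi(y,x)^j .
\]
In the coproduct of the image of $z$ in $\B$, the component whose left factor has degree $(0,1)$ is
\[
 \bigl(1+\chi(l_j,y)\lambda_j\bigr)\,y\otimes l_j=\bigl(1+q^{j(j-1)/2}(-s)^jr\bigr)\,y\otimes l_j .
\]
Thus $z\in N_j$ only if \eqref{eq:resonance} holds. This proves that $\dim N_n\leq\rho_n$, so the image $E$ of $T_n$ in $\B$ has dimension at least $n+1-\rho_n$.

Next, for $m\leq n$, the kernel of $\partial'_x$ on $\B_{(m,1)}$ is $\F l_m$. Indeed, this space is spanned by the $m+1$ elements $l_ix^{m-i}$, and $\partial'_x(l_ix^t)=(t)_q\,l_ix^{t-1}$. Hence $\partial'_x$ maps it onto $\B_{(m-1,1)}$ and kills $l_m\neq0$. By induction it has dimension $m+1$, and the assertion follows.

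Now let $u\in E$. By \eqref{eq:deltal},
\[
 \Delta(u)=u\otimes1+1\otimes u+\sum_{k=0}^nw_k\otimes l_k+\sum_{t\geq1}x^t\otimes u_t
\]
for some $w_k\in\B_{(n-k,1)}$ and $u_t\in\B_{(n-t,2)}$. So $u$ is $\varphi$-primitive as soon as $w_k=0$ for all $k\geq n/2$. We have $w_n\in\F y$, and coassociativity gives $\partial'_xw_k=e_{k+1}w_{k+1}$ for $k<n$. Therefore $w_k\in\F l_{n-k}$ whenever $w_{k+1}=0$. Imposing $w_k=0$ successively for $k=n,n-1,\dots,\lceil n/2\rceil$ thus lowers the dimension by at most $\lfloor n/2\rfloor+1$. The remaining subspace of $E$ has dimension at least $\lceil n/2\rceil-\rho_n$.
\end{proof}

\subsection{Evaluation modules}
The next two results replace Corollary~\ref{cor:twist} in positive characteristic. In both, we assume that $\operatorname{char}\F\neq2$ and that $q\in\F$ is a root of unity of odd order $N>1$.

\begin{lemma}\label{lem:evaluation}
Let $x,y$ be a family with $q_x=q_y=q$ and $\chi(x,y)=\chi(y,x)=q^{-1}$. Then $xy$ is not nilpotent in the Nichols algebra.
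\end{lemma}

\begin{proof}
Let $T=\F\langle x,y\rangle$, and let $J\subseteq T$ be the defining ideal of the Nichols algebra. In the bosonization $T\#\F[K^{\pm1}]$ we have $KxK^{-1}=qx$, $KyK^{-1}=q^{-1}y$ and
\[
 \Delta(x)=x\otimes1+K\otimes x,\qquad\Delta(y)=y\otimes1+K^{-1}\otimes y .
\]
Choose $v\in\F$ with $v^2=q$. For $z\in\F^\times$, define a representation $\sigma_z$ on $\F^2$ by
\[
 \sigma_z(x)=E_{12},\qquad\sigma_z(y)=zE_{21},\qquad\sigma_z(K)=vE_{11}+v^{-1}E_{22} .
\]
Since $\sigma_1(xy)=E_{11}$, it suffices to prove that $\sigma_1(J)=0$.

Suppose not, and choose $u\in J$ of degree $(m,n)$ with $\sigma_1(u)\neq0$ and $m+n$ minimal. The elements of $J$ of smaller total degree are killed by every $\sigma_z$. In the representation $\sigma_1$ we have $(v-v^{-1})[x,E_{21}]=K-K^{-1}$ and $[y,E_{21}]=0$, and symmetrically for $E_{12}$. Expanding the commutators letter by letter, we obtain
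\begin{align*}
 (v-v^{-1})[u,E_{21}]&=(\partial'_xu)K-K^{-1}\partial_xu,\\
 (v-v^{-1})[u,E_{12}]&=(\partial'_yu)K^{-1}-K\,\partial_yu
\end{align*}
in $\sigma_1$. The right-hand sides vanish, because $J$ is stable under the four skew derivations. Hence $\sigma_1(u)$ is a nonzero scalar $\lambda$. This forces $m=n$, and $\sigma_z(u)=\lambda z^n$.

Since $J$ is a graded coideal, minimality implies that $u$ acts on $\sigma_q\otimes\sigma_1$ as $u\otimes1+1\otimes u$, that is, by the scalar $\lambda(q^n+1)$. This scalar is nonzero, as $N$ is odd and $\operatorname{char}\F\neq2$. But if $\varepsilon_1,\varepsilon_2$ is the standard basis of $\F^2$, then both $x$ and $y$ kill the vector $\varepsilon_1\otimes\varepsilon_2-v\,\varepsilon_2\otimes\varepsilon_1$ in $\sigma_q\otimes\sigma_1$. So $u$ kills it too, a contradiction.
\end{proof}

\begin{corollary}\label{cor:three}
A family $x_1,x_2,x_3$ with $q_{ij}=q$ for all $i,j$ is not nil.
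\end{corollary}

\begin{proof}
We have $m_{12}=N-2$, so $y=(\ad x_1)^{N-2}x_2\neq0$. By Lemma~\ref{lem:adjoint}, both $x_3$ and $y$ are $\varphi$-primitive for $\varphi(x_1)=1$, $\varphi(x_2)=2-N$ and $\varphi(x_3)=0$. They form the family of Lemma~\ref{lem:evaluation}, so the assertion follows from Lemma~\ref{lem:transfer}.
\end{proof}

\section{Diagonal braidings}

In this section, all families are defined over $\kk$, and all $q_{ij}$ are roots of unity of order prime to $210$. This condition is inherited by the families obtained from Lemma~\ref{lem:transfer}. By Corollary~\ref{cor:twist}, each $q_i$ in a nil family has order at least $11$.

\subsection{Rank two}

\begin{proposition}\label{prop:ranktwo}
Let $x,y$ be a nil family. Then $m_{xy}m_{yx}\leq3$, and the family is of finite Cartan type.
\end{proposition}

\begin{proof}
We keep the notation of Proposition~\ref{prop:two}. We may assume that $s\neq1$ and $m_{xy}\geq m_{yx}\geq1$. As $q$, $r$ and $s$ have odd order, \eqref{eq:resonance} holds if and only if $j$ is odd and $q^{j(j-1)/2}s^jr=1$. We claim that
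\begin{equation}\label{eq:forced}
 q^{j(j-1)/2}s^jr=1\qquad\text{for every odd }j<m_{xy} .
\end{equation}

Otherwise $\rho_n<n/2$ for some even $n$ with $2\leq n\leq m_{xy}$. Then Proposition~\ref{prop:two} gives a $\varphi$-primitive element $u\neq0$ of degree $(n,2)$. The element $l=l_{n/2}$ is also $\varphi$-primitive, so the family $u,l$ is nil. Let $\zeta=q_l$ have order $M$, which is odd and greater than $1$. Since $\deg u=2\deg l$, we have $q_u=s_{ul}=\zeta^4$ and $m_{ul}=M-1$. Hence $w=(\ad u)^{(M-1)/2}l$ is nonzero in the Nichols algebra of this family. But $q_w=\zeta^{M^2}=1$, contrary to Corollary~\ref{cor:twist}. This proves \eqref{eq:forced}.

If $m_{xy}\geq2$, then \eqref{eq:forced} gives $sr=1$. So $m_{yx}=1$ in all cases. Suppose that $m_{xy}\geq4$, and let $N\geq11$ be the order of $q$. Taking $j=3$ gives $q^3s^2=1$. Since $s$ has odd order, $s=q^{-(N+3)/2}$, and so $m_{xy}=(N+3)/2\geq7$. Taking $j=5$ now gives $1=q^{10}s^4=q^4$, a contradiction. Thus $m_{xy}\leq3$. Since $(t)_q\neq0$ for $t\leq4$, we have $s=q^{-m_{xy}}=r^{-1}$.
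\end{proof}

\subsection{Higher rank}

\begin{proposition}\label{prop:diagonal}
Every nil family is of finite Cartan type.
\end{proposition}

\begin{proof}
Take a counterexample with the smallest number $\theta$ of members. Its graph is connected. By Proposition~\ref{prop:ranktwo}, we have $\theta\geq3$, and $s_{ij}=q_i^{a_{ij}}$ and $a_{ij}a_{ji}\leq3$ for all $i\neq j$.

Let $x\neq y$ be members and $k\leq m_{xy}$. Replace $x$ and $y$ by the single element $(\ad x)^ky$. We call the result a \emph{contraction}. It is a nil family, by Lemmas~\ref{lem:transfer} and~\ref{lem:adjoint} with $\varphi(x)=1$, $\varphi(y)=-k$ and $\varphi=0$ on the other members. By minimality, it is of finite Cartan type.

\smallskip
\emph{Step 1. The graph is a tree.} Otherwise, by minimality, it is a cycle. If $\theta\geq4$, contracting an edge with $k=1$ gives a cycle again, which is impossible. So the graph is a triangle $x,y,z$.

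If all $m_{ij}$ equal $1$, the contraction $u=(\ad x)y$, $z$ has $m_{uz}=m_{zu}=2$, which is impossible. We may therefore assume that $m_{xy}\geq2$ and $m_{yx}=1$. For $k=1,2$, put $u_k=(\ad x)^ky$. Since $km_{zx}+m_{zy}\leq9$, we have
\[
 m_{zu_k}=km_{zx}+m_{zy} .
\]
The inequality $m_{zu_2}\leq3$ gives $m_{zx}=m_{zy}=1$. Then $m_{zu_1}=2$, so $m_{u_1z}=1$, that is, $q_{u_1}=q_z^2$. On the other hand, $q_{u_1}=q_xs_{xy}q_y=q_x$ and $q_z=s_{xz}^{-1}=q_x^{m_{xz}}$. Hence $q_x^{2m_{xz}-1}=1$ with $1\leq2m_{xz}-1\leq5$, a contradiction.

\smallskip
\emph{Step 2. The matrix $A=(a_{ij})$ is of affine type.} Let $x$ and $z$ be distinct neighbours of a member $y$. Put $k=m_{xy}m_{yx}$ and $k'=m_{zy}m_{yz}$. The elements
\[
 u=(\ad x)^{m_{xy}}y,\qquad u'=(\ad z)^{m_{zy}}y
\]
are $\varphi$-primitive for $\varphi(y)=-1$, $\varphi(x)=1/m_{xy}$ and $\varphi(z)=1/m_{zy}$, so they form a nil family. We have $q_u=q_{u'}=q_y$ and $s_{uu'}=q_y^{2-k-k'}$. Thus $m_{uu'}=m_{u'u}=k+k'-2$, and Proposition~\ref{prop:ranktwo} gives $k+k'\leq3$.

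The Dynkin diagram of $A$ is therefore a tree with only single and double edges. Such a tree, if not of finite type, contains an affine subdiagram; see the tables in \cite[Chapter~4]{Kac90}. Indeed, this is so if it has two double edges, or a double edge and a branch vertex, or two branch vertices, or a vertex of valency at least four. In the remaining cases it contains $E_6^{(1)}$, $E_7^{(1)}$, $E_8^{(1)}$, $F_4^{(1)}$ or $E_6^{(2)}$. By minimality, $A$ itself is affine.

\smallskip
\emph{Step 3. Affine type is impossible.} Let $\delta=\sum_i\delta_i\alpha_i$ be the smallest positive integral vector with $A\delta=0$. By the same tables, some vertex $o$ has $\delta_o=1$. Moreover $\delta_i\leq6$, with equality only at the branch vertex of $E_8^{(1)}$. For every $\mu\in\Z^\theta$,
\[
 \chi(\alpha_i,\mu)\chi(\mu,\alpha_i)=q_i^{(A\mu)_i} .
\]
Hence $\chi(\delta,\delta)^2=1$, and so $\chi(\delta,\delta)=1$. Let $L$ be the span of the elements $(\ad x_{j_1})\cdots(\ad x_{j_k})x_o$ with $j_1,\dots,j_k\neq o$. We shall prove that $L_\delta\neq0$, contrary to Corollary~\ref{cor:twist}.

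Let $\mu\leq\delta$ be maximal with $L_\mu\neq0$, and suppose that $\nu=\delta-\mu\neq0$. We have $\nu_o=0$, and the proper principal submatrices of $A$ are of finite type. So there is a vertex $i$ with $\nu_i>0$ and $(A\nu)_i>0$, that is, $(A\mu)_i<0$. Let $k\geq0$ be maximal such that $L_{\mu'}\neq0$ for $\mu'=\mu-k\alpha_i$, and choose $0\neq l\in L_{\mu'}$. By \eqref{eq:commute}, the space $L$ is stable under $\partial_{x_i}$, so $\partial_{x_i}l=0$. Put $m=-(A\mu')_i$. Then
\[
 2k+1\leq m=\sum_{j\neq i}m_{ij}\mu'_j-2\mu'_i\leq2\delta_i-2\mu'_i .
\]

We claim that $m\leq10$. This is clear unless $i$ is the branch vertex of $E_8^{(1)}$ and $\mu'_i=0$. In that case $\mu'$ is supported on the arm containing $o$. Indeed, for $j$ on another arm, $\ad x_j$ kills $x_o$ and commutes up to a scalar with the operators $\ad x_{j'}$ of the arm containing $o$. It follows that $m\leq5$, which proves the claim.

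Since $q_i$ has order at least $11$, we obtain $m_{x_il}=m\geq k+1$. By \eqref{eq:string}, the element $(\ad x_i)^{k+1}l$ is nonzero. Its degree is $\mu+\alpha_i\leq\delta$, contradicting the choice of $\mu$. Thus $\mu=\delta$, as required.
\end{proof}

\begin{corollary}\label{cor:four}
Let $V=V^1\oplus\dots\oplus V^r$ be a nil Yetter--Drinfeld module over a finite group $G$ of order prime to $210$. Then $\dim V_g\leq4$ for every $g\in G$.
\end{corollary}

\begin{proof}
Otherwise we can choose five linearly independent eigenvectors of $g$ in $V_g$, each lying in one of the $V^i$. They form a nil family with $s_{ij}=q_iq_j$, where the $q_i$ are the eigenvalues. These are distinct, since $q_i=q_j$ with $i\neq j$ would give $m_{ij}=m_{ji}\geq9$. So each vertex of the graph is adjacent to all the others with at most one exception. Such a graph on five vertices contains a triangle, contrary to Proposition~\ref{prop:diagonal}.
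\end{proof}

\section{Non-abelian supports}

Throughout this section, $G$ is a finite group of order prime to $210$, and $V=V^1\oplus\dots\oplus V^r$ is a finite-dimensional nil Yetter--Drinfeld module over $\kk G$. We prove that the elements of $\supp V$ commute.

\subsection{Nilpotent subgroups}

\begin{lemma}\label{lem:nilpotent}
If $g,h\in\supp V$ generate a nilpotent group, then $gh=hg$.
\end{lemma}

\begin{proof}
Suppose that $D=\langle g,h\rangle$ is nilpotent and not abelian. Then $D/[D,D]$ is not cyclic, so $g$ and $h$ are not conjugate in $D$. Choose $i$ and $j$ with $V^i_g\neq0$ and $V^j_h\neq0$, and put
\[
 X=\bigoplus_{a\in g^D}V^i_a,\qquad Y=\bigoplus_{b\in h^D}V^j_b .
\]
By Lemma~\ref{lem:transfer}, the module $X\oplus Y$ over $D$ is nil. By Lemmas~\ref{lem:transfer} and~\ref{lem:adjoint}, with weights $1$ on $X$ and $-1$ on $Y$, so is $U=(\ad X)Y$.

The component of $\Delta((\ad x)y)$ in $X\otimes Y$ is $(1-c^2)(x\otimes y)$. The map $c^2$ permutes the spaces $X_a\otimes Y_b$ with $ab=gh$, by conjugating the pair $(a,b)$ with $gh$. The length $n$ of the orbit of $(g,h)$ is greater than $1$ and divides $|G|$, so $n\geq11$. For $0\neq w\in X_g\otimes Y_h$, the elements $(1-c^2)c^{2t}w$ with $0\leq t\leq n-2$ are linearly independent. Hence $\dim U_{gh}\geq10$, contrary to Corollary~\ref{cor:four}.
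\end{proof}

\subsection{Reduction to positive characteristic}

\begin{proposition}\label{prop:modular}
Let $g\in\supp V$, and let $P$ be a $p$-subgroup of $G$ normalized by $g$. Then $P\langle g\rangle$ is nilpotent.
\end{proposition}

\begin{proof}
Suppose that $D=P\langle g\rangle$ is not nilpotent. Then $p\geq11$. Adjoining the $p$-part of $g$ to $P$, we may assume that $D=P\rtimes C$, where $C$ is generated by the $p'$-part $b$ of $g$. The element $b$ acts nontrivially on $P$. By Burnside's theorem on coprime automorphisms, it acts nontrivially on the Frattini quotient $P/\Phi(P)$.

Choose $i$ with $V^i_g\neq0$. By Lemma~\ref{lem:transfer}, the module $W=\bigoplus_{a\in g^D}V^i_a$ over $D$, taken as a single summand, is nil. It is defined over $\overline{\mathbb Q}\subseteq\kk$. Let $\mathcal O$ be a valuation ring of $\overline{\mathbb Q}$ with residue field $\F=\overline{\F}_p$. The $D$-orbit of a homogeneous basis of a $\overline{\mathbb Q}$-form of $W$ spans a $D$-stable, $D$-graded free $\mathcal O$-lattice in $W$. Let $\overline W$ be its reduction to $\F$.

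The module $\overline W$ is nil. Indeed, an element of $\overline W^{\otimes n}\#\F D$ with $n\geq1$ lifts to an element $f$ with coefficients in $\mathcal O$. For some $k$, the power $f^k$ is killed by $\Omega_{nk}\otimes\mathrm{id}$, and this identity can be reduced to $\F$.

Let $I$ be the ideal of $\mathcal H=\B(\overline W)\#\F D$ generated by the elements $a-1$ with $a\in P$. It is a graded Hopf ideal. So $\gr\mathcal H=\bigoplus_nI^n/I^{n+1}$ is an $\N^2$-graded Hopf algebra, where the first degree is $n$ and the second is the degree in $\overline W$. Its component of degree $(0,0)$ is $\F C$. Hence $\gr\mathcal H=R\#\F C$ for a graded Hopf algebra $R$ over $C$. It is nil, because $\overline W$ is nil and $I\cap\F D$ is a nilpotent ideal.

The classes of the elements $a-1$ are primitive and span a copy of $\F\otimes P/\Phi(P)$ in $R_{(1,0)}$, of $C$-degree $1$. Choose in it an eigenvector $x$ of $b$ with eigenvalue $s\neq1$. The component $R_{(0,1)}$ is the space of $P$-coinvariants of $\overline W$. It is nonzero, since $P$ is a $p$-group, and it has $C$-degree $b$. Choose in it an eigenvector $y$ of $b$, with eigenvalue $\lambda$. By Lemma~\ref{lem:transfer}, the family $x,y$ is nil, and
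\[
 q_x=1,\qquad s_{xy}=s,\qquad q_y=\lambda,\qquad m_{xy}=p-1\geq10 .
\]

The orders of $s$ and $\lambda$ divide $|C|$. So \eqref{eq:resonance} holds only if $j$ is odd and $s^j\lambda=1$. As $s$ has order at least $11$, we get $\rho_9\leq1$. For each $n\in\{7,9\}$, Proposition~\ref{prop:two} now gives three linearly independent $\varphi$-primitive elements of degree $(n,2)$. They form a nil family in which every $q_{ij}$ equals $s^{2n}\lambda^4$. This root of unity has odd order. Since $s^4\neq1$, it differs from $1$ for at least one of the two values of $n$. This contradicts Corollary~\ref{cor:three}.
\end{proof}

We shall use two facts about a finite group $D$ of odd order. First, $D$ is solvable \cite{FT63}. Second, if $D$ acts faithfully and irreducibly on a vector space over $\F_p$ with $p$ odd, then $(g-1)^2=0$ only for $g=1$. This is the $p$-stability of groups of odd order \cite[Chapter~3, \S8]{Gor80}.

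\begin{proof}[Proof of Theorem~\ref{thm:nichols}]
Let $D=\langle\supp V\rangle$. Let $p$ divide $|D|$, let $P$ be the largest normal $p$-subgroup of $D$, and let $g\in\supp V$. By Proposition~\ref{prop:modular} and Lemma~\ref{lem:nilpotent}, the $P$-conjugates of $g$ commute with $g$. Hence $[[P,g],g]=1$, so $(g-1)^2=0$ on every chief factor of $D$ contained in $P$. By $p$-stability, $g$ acts trivially on these factors.

This holds for all $p$ and $g$. So the Fitting subgroup of $D$ is contained in its hypercentre $Z$. The inverse image in $D$ of a nilpotent normal subgroup of $D/Z$ is nilpotent, so $D/Z$ has trivial Fitting subgroup. As $D$ is solvable, $D=Z$ is nilpotent. By Lemma~\ref{lem:nilpotent}, it is abelian.

Each $V^i$ therefore has a basis of homogeneous common eigenvectors of $D$. These bases together form a nil family, which is of finite Cartan type by Proposition~\ref{prop:diagonal}.
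\end{proof}

\section{Algebraic Hopf algebras}

We now pass from Nichols algebras to pointed Hopf algebras over $\kk$.

\begin{proposition}\label{prop:graded}
Let $G$ be a finite group of order prime to $210$. Every nil graded Hopf algebra over $G$ is finite-dimensional.
\end{proposition}

\begin{proof}
Let $R$ be a nil graded Hopf algebra over $G$. Its space $\mathcal P(R)$ of primitive elements is a union of finite-dimensional graded Yetter--Drinfeld submodules. By Lemma~\ref{lem:transfer}, each of these is nil for its decomposition by degrees. Corollary~\ref{cor:four} gives
\begin{equation}\label{eq:bound}
 \dim\mathcal P(R)\leq4|G| .
\end{equation}

We use two Hopf filtrations of $R$ by graded submodules. In both cases the associated graded Hopf algebra carries one more grading and has the same dimension as $R$. It is again nil, since homogeneous elements lift to homogeneous elements.

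Suppose that some nil $R$ is infinite-dimensional. Filtering by the powers of the augmentation ideal, we obtain one which is generated by primitive elements. By \eqref{eq:bound}, among all infinite-dimensional nil graded Hopf algebras generated by primitive elements we may choose one, again denoted by $R$, such that $V=\mathcal P(R)$ has maximal dimension.

Filter $R$ by the subspaces $(\kk+V)^n$. The associated graded Hopf algebra $R'$ is generated by its component $V$ of filtration degree one, which is primitive. By maximality, $\mathcal P(R')=V$. Hence $R'\cong\B(V)$. But $V$ is nil, so $\B(V)$ is finite-dimensional by Theorem~\ref{thm:nichols}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alternative}]
Suppose that $H$ is algebraic, and put $G=G(H)$. For the coradical filtration we have $\gr H=R\#\kk G$, where $R$ is an $\N$-graded Hopf algebra over $G$. Suppose that a homogeneous element of positive degree of $\gr H$ is not nilpotent. Then the powers of a lift to $H$ have distinct filtration degrees and are linearly independent, which is impossible. So $R$ is nil. By Proposition~\ref{prop:graded}, $\dim H=|G|\dim R<\infty$.
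\end{proof}

The last ingredient extends Herstein's argument for group algebras. It needs neither pointedness nor a restriction on the primes.

\begin{proposition}\label{prop:coradical}
A finitely generated algebraic bialgebra $H$ over $\kk$ has a finite-dimensional coradical.
\end{proposition}

\begin{proof}
Let $C$ be a finite-dimensional subcoalgebra generating $H$. Regard $C$ as a right $H$-comodule $M$, and let $\tau_M\in H$ be its character. The characters $\tau_S$ of the simple comodules $S$ are linearly independent, and
\[
 \tau_M^n=\sum_S[M^{\otimes n}:S]\,\tau_S .
\]
The powers of $\tau_M$ span a finite-dimensional space. Since $\operatorname{char}\kk=0$, only finitely many $S$ occur as composition factors of the comodules $M^{\otimes n}$. Every simple subcoalgebra of $H=\sum_nC^n$ lies in some $C^n$, which is the coefficient coalgebra of $M^{\otimes n}$. It therefore corresponds to one of these finitely many $S$.
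\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kurosh}]
A finite subset of $H$ lies in a finite-dimensional subcoalgebra, which generates a pointed sub-bialgebra $H'$. By Proposition~\ref{prop:coradical}, the group-like elements of $H'$ form a finite submonoid of $G(H)$. This is a subgroup, and its order is prime to $210$ by Cauchy's theorem. A pointed bialgebra whose group-like elements are invertible is a Hopf algebra. By Theorem~\ref{thm:alternative}, $H'$ is finite-dimensional.
\end{proof}

\end{document}
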